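\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{conj}{Conjecture}

\title{Laguerre multipliers and monomial symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the substitution $e_n\mapsto e_n/(x)_n$ sends every monomial symmetric
function to a positive combination of monomial symmetric functions, with explicit
coefficients. This is a coefficientwise form of a theorem of Laguerre on real zeros.
It answers a question of Lassalle about Schur functions evaluated at Bessel zeros,
and proves the coefficientwise total positivity of a large family of Toeplitz
matrices. The result extends to Jack polynomials.
\end{abstract}

\section{Introduction}\label{secone}

Let $u=(u_1,u_2,\ldots)$ be indeterminates. We write $e_n$, $m_\lambda$ and
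$s_\lambda$ for the elementary, monomial and Schur symmetric functions of $u$,
and $\le$ for the dominance order~\cite{Ma}. A sequence $\gamma=(\gamma_n)$ with
$\gamma_0=1$ defines a ring endomorphism of the symmetric functions by
\[M_\gamma(e_n)=\gamma_n\,e_n.\]
In other words, $M_\gamma(f)$ is the value of $f$ at the alphabet $v$ given by
\[\prod_i(1+v_iz)=\sum_{n\ge0}\gamma_n\,e_n(u)\,z^n.\]
Put $(x)_n=x(x+1)\cdots(x+n-1)$ and $[y]_n=y(y-1)\cdots(y-n+1)$. We are concerned
with the two endomorphisms
\[\Phi_x(e_n)=\frac{e_n}{(x)_n},\qquad\qquad \Psi_y(e_n)=[y]_n\,e_n.\]

Laguerre proved that $1/(x)_n$ is a multiplier sequence for
$x>0$~\cite[p.~341]{Le}. Thus the $v_i$ are nonnegative whenever the $u_i$ are, and
the polynomial $\Phi_x(m_\lambda)$ takes nonnegative values. Such an argument says
nothing about its coefficients. For instance $\gamma_n=1+cn$ is also a multiplier
sequence for $c>0$. In three variables we have $m_{33}=e_2^3-3e_1e_2e_3+3e_3^2$, so
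the coefficient of $m_{222}$ in $M_\gamma(m_{33})$ is
\begin{equation}\label{eqpolar}
6\gamma_2^3-9\gamma_1\gamma_2\gamma_3+3\gamma_3^2=-6c^3.
\end{equation}

Our main result is that no negative coefficient ever occurs for $\Phi_x$ or
$\Psi_y$. For any partition $\lambda$ define
\[d_j(\lambda)=\Big\lfloor\frac{\lambda_1+\cdots+\lambda_j}{j}\Big\rfloor,
\qquad D_\lambda(x)=\prod_{j\ge1}(x+j-1)^{d_j(\lambda)}.\]
In Section \ref{secthree} we prove the following two statements.

\begin{theo}\label{thone}
We have $\Phi_x(m_\lambda)=\sum_{\mu\le\lambda}a_{\lambda\mu}(x)\,m_\mu$, where each
$a_{\lambda\mu}(x)$ is a finite sum of inverses of monic divisors of $D_\lambda(x)$.
In particular $D_\lambda(x)a_{\lambda\mu}(x)$ is a polynomial with nonnegative
integer coefficients.
\end{theo}

\begin{theo}\label{thtwo}
We have $\Psi_y(m_\lambda)=\sum_{\mu\le\lambda}b_{\lambda\mu}(y)\,m_\mu$, where each
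$b_{\lambda\mu}(y)$ is a linear combination, with nonnegative integer coefficients,
of the $[y]_k$ with $k\ge l(\lambda)$.
\end{theo}

The first values are
\begin{align*}
\Phi_x(m_2)&=\frac{m_2}{x^2}+\frac{2\,m_{11}}{x^2(x+1)},
\qquad\qquad \Psi_y(m_2)=([y]_2+[y]_1)\,m_2+2[y]_1\,m_{11},\\
\Phi_x(m_{21})&=\frac{m_{21}}{x^2(x+1)}+\frac{6\,m_{111}}{x^2(x+1)(x+2)},\\
\Phi_x(m_3)&=\frac{m_3}{x^3}+\frac{3\,m_{21}}{x^3(x+1)}
+\frac{12\,m_{111}}{x^3(x+1)(x+2)}.
\end{align*}

The origin of these results is the specialization
\[\varphi(e_n)=\frac{1}{n!\,(x)_n},\]
which is $\Phi_x$ followed by $e_n\mapsto 1/n!$. It evaluates symmetric functions at
the numbers $-1/z$, where $z$ runs over the zeros of the Bessel series
${}_0F_1(x;z)$. Lassalle~\cite{La} used it to prove that the integers
$A_n=2\,(2n-1)!\,\varphi(m_{n})|_{x=2}$, which are up to sign the cumulants of the
semicircle law, are positive. He conjectured that every Schur function has a
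positive value, and asked for a good expression of this value in terms of $x$.
(He specializes $h_n$ instead of $e_n$, which conjugates the partitions.)

Chen, Ren and Yang~\cite{CRY} deduced the conjecture from Laguerre's theorem. Their
proof gives the sign for each $x>0$, but no formula. For power sums,
Kishore~\cite{Ki} had shown that $D_{(n)}(x)\varphi(m_n)$ has nonnegative
coefficients. Moreover ${}_0F_1(x;z)$ is the independence series of a weighted
infinite path. Hence, by~\cite{St}, the theorems of Gasharov~\cite{Ga} and
Hikita~\cite{Hi} write $\varphi(s_\lambda)$ and $\varphi(m_\lambda)$ as infinite
positive series in the weights. The analogous positivity for planar networks is the
subject of Stembridge's conjectures on monomial immanants; see~\cite{Py} for recent
work. We use none of these results.

Our answer to Lassalle's question is a finite sum. Given a nonzero vector $\eta$ of
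nonnegative integers, let $t(\eta)$ be its largest entry, $r(\eta)$ the number of
entries equal to $t(\eta)$, and $i=i(\eta)$ the position of the first of them. A
\textit{transfer} replaces the pair $(\eta_i,\eta_j)$, for some $j\ne i$, by
\[(k,\ \eta_i+\eta_j-k)\qquad\text{with}\quad \eta_j<k<\eta_i.\]
We denote by $T(\eta)$ the set of vectors obtained from $\eta$ by one transfer.

\begin{theo}\label{ththree}
Let $\lambda$ be a partition of $n$, completed by zeros to a vector of length $n$,
and let $n_k$ be the number of its entries equal to $k$. We have
\[\varphi(m_\lambda)=\frac{1}{(x)_n\prod_{k\ge0}n_k!}\ \sum\ \prod_{k=0}^{l-1}
\frac{1}{x+r(\eta^k)-1},\]
summed over all sequences of transfers
$\lambda=\eta^0\to\eta^1\to\cdots\to\eta^l=(1,\ldots,1)$. Consequently
$\varphi(s_\lambda)=\sum_\mu K_{\lambda\mu}\varphi(m_\mu)$, with $K_{\lambda\mu}$
the Kostka numbers, is a finite sum of positive terms, and
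$n!\,D_\lambda(x)\,\varphi(s_\lambda)$ is a nonzero polynomial with nonnegative
integer coefficients.
\end{theo}

For $n=4$ the values are given by
\[\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c}
\lambda&(x)_4\,\varphi(m_\lambda)&(x)_4\,\varphi(s_\lambda)\\ \hline
1111&\dfrac1{24}&\dfrac1{24}\\
211&\dfrac1{2x}&\dfrac{x+4}{8x}\\
22&\dfrac1{2x(x+1)}&\dfrac{x^2+7x+12}{12x(x+1)}\\
31&\dfrac{2x+3}{x^2(x+1)}&\dfrac{x^3+9x^2+28x+24}{8x^2(x+1)}\\
4&\dfrac{5x+6}{x^3(x+1)}&\dfrac{x^4+13x^3+72x^2+192x+144}{24x^3(x+1)}
\end{array}\]

Theorems \ref{thone} and \ref{thtwo} concern operators, so they can be iterated.
This gives the following total positivity statement, in which all parameters remain
indeterminates.

\begin{theo}\label{thfour}
Let $p,q\ge0$. Define $f_k=0$ for $k<0$, and
\[f_k=\frac{[y_1]_k\cdots[y_q]_k}{(x_1)_k\cdots(x_p)_k}\;e_k(u)\qquad(k\ge0).\]
For any skew shape $\lambda/\nu$ of size $n$, the product
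\[D_{(n)}(x_1)\cdots D_{(n)}(x_p)\,\det\big(f_{\lambda_i-\nu_j-i+j}\big)\]
is a linear combination, with nonnegative integer coefficients, of the terms
$m_\mu(u)\,x_1^{k_1}\cdots x_p^{k_p}\,[y_1]_{l_1}\cdots[y_q]_{l_q}$.
\end{theo}

Specializing $e_k(u)$ to $1/k!$, this applies to all hypergeometric series
${}_0F_p$, and to the Narayana polynomials of types $A$ and $B$ from
which~\cite{La} starts. Theorem \ref{thfour} also proves part of a conjecture of
Sokal on Hadamard products, for every skew shape. We do not prove that conjecture
in full. Section \ref{secsix} states exactly what is obtained.

The proofs use nonsymmetric polynomials. We extend $\Phi_x$ and $\Psi_y$ to all
polynomials by means of Dunkl operators~\cite{Du}. This construction is known in the
Jack case, as an algebraic form of the Dunkl--Laplace transform~\cite{BF,BR}, and it
is close to the recursions of Knop and Sahi~\cite{KS} and of Lapointe and
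Vinet~\cite{LV}. What we add is that the extended operators obey one recurrence for
each variable, and that the recurrence attached to a variable of \textit{largest
exponent} is free of signs.

\section{Properties of the operators $Y_i$}\label{sectwo}

Fix $N\ge1$ and work with polynomials in $u_1,\ldots,u_N$ over $\mathbb{Q}(x)$. Let
$s_{ij}$ exchange $u_i$ and $u_j$, and define
\[\partial_{ij}=\frac{1}{u_i-u_j}(1-s_{ij}),\qquad
Y_i=-\sum_{j\ne i}u_j\,\partial_{ij},\qquad X_i=u_i\,(x+Y_i).\]
The operator $Y_i$ preserves degrees, kills constants, and commutes with
multiplication by any symmetric polynomial. For a permutation $w$ we have
$wY_iw^{-1}=Y_{w(i)}$.

\begin{lem}\label{lemone}
For $j\ne i$ we have
\begin{align}
Y_i\,u_j&=u_j\,(Y_i+s_{ij}),&
Y_i\,u_i&=u_i\,Y_i-\sum_{k\ne i}u_k\,s_{ik},\label{equ}\\
Y_i\,X_j&=X_j\,(Y_i+s_{ij}),&
Y_i\,X_i&=X_i\,Y_i-\sum_{k\ne i}X_k\,s_{ik}.\label{eqX}
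\end{align}
Moreover the operators $X_1,\ldots,X_N$ commute.
\end{lem}

\begin{proof}
Relations \eqref{equ} follow from
\[\partial_{ij}\,u_j=u_j\,\partial_{ij}-s_{ij},\qquad
\partial_{ij}\,u_i=u_i\,\partial_{ij}+s_{ij}.\]

In the variables $\xi_i=1/u_i$ we have
\[u_iY_i=\sum_{j\ne i}\frac{1}{\xi_i-\xi_j}(1-s_{ij}).\]
By Dunkl's theorem~\cite{Du}, the operators
\begin{equation}\label{eqdunkl}
\alpha\,\frac{\partial}{\partial\xi_i}+\sum_{j\ne i}\frac{1}{\xi_i-\xi_j}(1-s_{ij})
\qquad(1\le i\le N)
\end{equation}
commute for every $\alpha$. Taking $\alpha=0$, the $u_iY_i$ commute. By \eqref{equ}
we have $u_iY_i\,u_jY_j=u_iu_j(Y_i+s_{ij})Y_j$. Therefore
\begin{equation}\label{eqcomm}
(Y_i+s_{ij})\,Y_j=(Y_j+s_{ij})\,Y_i=Y_j\,(Y_i+s_{ij}).
\end{equation}

Now $X_iX_j=u_iu_j(x+Y_i+s_{ij})(x+Y_j)$, which is symmetric in $i,j$ by the first
equality of \eqref{eqcomm}. Since $Y_i+s_{ij}$ commutes with $Y_j$, we also get
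\[Y_iX_j=u_j(Y_i+s_{ij})(x+Y_j)=X_j(Y_i+s_{ij}).\]
Finally we multiply the second relation of \eqref{equ} on the right by $x+Y_i$ and
use $s_{ik}Y_i=Y_ks_{ik}$. This gives the second relation of \eqref{eqX}.
\end{proof}

Since the $X_i$ commute, we may define a linear operator by
\[\Theta_x(f)=f(X_1,\ldots,X_N)\cdot1.\]
It preserves degrees, commutes with permutations, depends polynomially on $x$, and
satisfies $\Theta_x\,u_i=X_i\,\Theta_x$. For $I\subset\{1,\ldots,N\}$ we write
$u_I=\prod_{i\in I}u_i$.

\begin{lem}\label{lemtwo}
(i) The operator $\Theta_x$ commutes with each $Y_i$.

(ii) We have $\Theta_x(u_I)=(x)_{|I|}\,u_I$.

(iii) For any polynomial $g$ we have $\Theta_x(e_ng)=(x)_n\,e_n\,\Theta_x(g)$.

(iv) The operator $\Theta_x$ is invertible, and maps each ideal $(u_i)$ onto itself.
\end{lem}

\begin{proof}
\textit{(i)} We use induction on the degree. Both $Y_i\Theta_x$ and $\Theta_xY_i$
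kill constants. For $j\ne i$, Lemma \ref{lemone} and the inductive hypothesis yield
\[Y_i\Theta_x(u_jg)=X_j(Y_i+s_{ij})\Theta_x(g)
=\Theta_x\big(u_j(Y_i+s_{ij})g\big)=\Theta_x(Y_iu_jg).\]
The case $j=i$ follows in the same way from the second relations of \eqref{equ} and
\eqref{eqX}.

\textit{(ii)} If $i\notin I$, then $-u_j\partial_{ij}u_I$ equals $u_I$ for $j\in I$
and $0$ otherwise. Hence $X_iu_I=(x+|I|)\,u_iu_I$, and we conclude by induction on
$|I|$.

\textit{(iii)} By (ii) we have $\Theta_x(e_n)=(x)_ne_n$. As the $X_i$ commute with
multiplication by $e_n$, we obtain
\[\Theta_x(e_ng)=g(X_1,\ldots,X_N)\,\Theta_x(e_n)=(x)_n\,e_n\,\Theta_x(g).\]

\textit{(iv)} In degree $n$, the operator $x^{-n}\Theta_x$ tends to the identity as
$x\to\infty$. So $\Theta_x$ is invertible. It maps $(u_i)$ into itself, because
$\Theta_x(u_ig)=u_i(x+Y_i)\Theta_x(g)$. It does so bijectively, since each graded
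component has finite dimension.
\end{proof}

For a homogeneous polynomial $f$ of degree $n$, we now put
\[\Phi_x(f)=\Theta_x^{-1}(f),\qquad\qquad\Psi_y(f)=(-1)^n\,\Theta_{-y}(f).\]
By Lemma \ref{lemtwo} (iii), these operators agree on symmetric polynomials with
those of the introduction. They commute with permutations. From
$\Theta_xu_i=X_i\Theta_x$ and Lemma \ref{lemtwo} (i) we get, for every $i$,
\begin{align}
\Phi_x\big(u_i(x+Y_i)f\big)&=u_i\,\Phi_x(f),\label{eqPhi}\\
\Psi_y(u_if)&=u_i\,\Psi_y\big((y-Y_i)f\big).\label{eqPsi}
\end{align}

\section{Properties of $a_{\lambda\mu}$ and $b_{\lambda\mu}$}\label{secthree}

In this section we prove Theorems \ref{thone} and \ref{thtwo}. We take
$N\ge|\lambda|$, so that nothing is lost by passing to $N$ variables. Let
$\epsilon_i$ be the $i$-th unit vector. The operator $Y_i$ acts on a general monomial
with terms of both signs. The next lemma shows that the off-diagonal terms have only
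one sign when $i$ is well chosen.

\begin{lem}\label{lemthree}
Let $\eta\in\mathbb{N}^N$ be nonzero, $i=i(\eta)$ and $r=r(\eta)$. We have
\[Y_i\,u^{\eta-\epsilon_i}=(r-1)\,u^{\eta-\epsilon_i}
-\sum_{\zeta\in T(\eta)}u^{\zeta-\epsilon_i}.\]
\end{lem}

\begin{proof}
Put $t=t(\eta)$. For $j\ne i$ we have $\eta_j\le t$, and we must compute
$-u_j\,\partial_{ij}\,(u_i^{t-1}u_j^{\eta_j})$. If $\eta_j=t$, which happens for
$r-1$ values of $j$, the result is $u_i^{t-1}u_j^{t}$. If $\eta_j\le t-1$, it is
\[-\sum_{\eta_j<k<t}u_i^{k-1}\,u_j^{t+\eta_j-k}.\qedhere\]
\end{proof}

Taking $f=u^{\eta-\epsilon_i}$ in \eqref{eqPhi} and \eqref{eqPsi}, we obtain the two
recurrences
\begin{align}
(x+r-1)\,\Phi_x(u^\eta)&=u_i\,\Phi_x(u^{\eta-\epsilon_i})
+\sum_{\zeta\in T(\eta)}\Phi_x(u^\zeta),\label{eqrecone}\\
\Psi_y(u^\eta)&=(y-r+1)\,u_i\,\Psi_y(u^{\eta-\epsilon_i})
+u_i\sum_{\zeta\in T(\eta)}\Psi_y(u^{\zeta-\epsilon_i}).\label{eqrectwo}
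\end{align}

Let us call \textit{removal} the step $\eta\to\eta-\epsilon_{i(\eta)}$, and
\textit{path} a sequence of removals and transfers ending at the zero vector. The
\textit{height} of a step starting from $\eta$ is $t(\eta)$. The \textit{content} of
a path is the vector $\beta$ such that $\beta_i$ is the number of removals made at
position $i$. We denote by $\eta^+$ the decreasing rearrangement of $\eta$.

\begin{lem}\label{lemfour}
Consider a path starting from $\eta$, with $\eta^+=\lambda$.

(i) The pairs $(t,r)$ of its successive nonzero vectors decrease strictly in
lexicographic order, and satisfy $t\le d_r(\lambda)$.

(ii) Its content satisfies $\beta^+\le\lambda$. Equality holds if and only if the
path has no transfer.
\end{lem}

\begin{proof}
\textit{(i)} A step of height $t$ destroys exactly one entry equal to $t$, and the
entries it creates are smaller than $t$. This proves the first assertion. No step
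increases the sum of the $r$ largest entries. Hence a vector of the path having $r$
entries equal to $t$ satisfies $rt\le\lambda_1+\cdots+\lambda_r$.

\textit{(ii)} For an integer $c\ge0$ put $S_c(\eta)=\sum_j\max(\eta_j-c,0)$, and let
$R_c$ be the number of removals of height greater than $c$. Each of these removals
lowers $S_c$ by one, and the other removals leave it unchanged. By convexity a
transfer does not increase $S_c$. Hence $R_c\le S_c(\eta)$. A transfer of height $t$
lowers $S_{t-1}$ by one, so if there is a transfer the inequality is strict for some
$c$.

On the other hand each position undergoes at most one removal of any given height,
hence at most $c$ removals of height $\le c$. Thus $S_c(\beta)\le R_c$. The
inequalities $S_c(\beta)\le S_c(\eta)$, together with $|\beta|=|\eta|$, mean that
$\beta^+\le\lambda$. This inequality is strict if there is a transfer. If there is
none, then $\beta=\eta$.
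\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thone}}]
By Lemma \ref{lemfour} (i), the iteration of \eqref{eqrecone} terminates. Since
$\Phi_x(1)=1$, it yields
\begin{equation}\label{eqpaths}
\Phi_x(u^\eta)=\sum_{\eta=\eta^0\to\cdots\to\eta^l=0}u^{\beta}\ \prod_{k=0}^{l-1}
\frac{1}{x+r(\eta^k)-1},
\end{equation}
the sum being over all paths starting from $\eta$, with $\beta$ the content of the
path. Along one path the pairs $(t,r)$ are distinct and $1\le t\le d_r(\lambda)$.
Therefore the factor $x+r-1$ occurs at most $d_r(\lambda)$ times, and each
denominator divides $D_\lambda(x)$. We sum over the distinct rearrangements $\eta$
of $\lambda$ and extract the coefficient of $u^\mu$. By Lemma \ref{lemfour} (ii) it
vanishes unless $\mu\le\lambda$.
\end{proof}

Observe that \eqref{eqpaths} is an explicit formula for $a_{\lambda\mu}(x)$, as a sum
over the paths of content $\mu$ starting from a rearrangement of $\lambda$.

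\begin{proof}[\textbf{Proof of Theorem \ref{thtwo}}]
Let $\mathcal{C}_k$ be the set of linear combinations, with nonnegative integer
coefficients, of the terms $[y]_l\,u^\beta$ with $l\ge k$. Let $l(\eta)$ be the
number of nonzero entries of $\eta$. We prove by induction on $|\eta|$ that
$\Psi_y(u^\eta)\in\mathcal{C}_{l(\eta)}$. This is clear for $\eta=0$.

The vector $\eta-\epsilon_i$ has at least $r-1$ nonzero entries, so
$\Psi_y(u^{\eta-\epsilon_i})\in\mathcal{C}_{r-1}$. For $l\ge r-1$ the identity
\[(y-r+1)\,[y]_l=[y]_{l+1}+(l-r+1)\,[y]_l\]
has nonnegative coefficients. Hence \eqref{eqrectwo} gives
$\Psi_y(u^\eta)\in\mathcal{C}_0$.

Now write $u^\eta=g\,u_I$, with $I$ the support of $\eta$. By Lemma \ref{lemtwo}
(ii) we have $\Theta_x(u^\eta)=(x)_{|I|}\,g(X_1,\ldots,X_N)\,u_I$. Thus
$\Psi_y(u^\eta)$ vanishes at $y=0,1,\ldots,l(\eta)-1$. Its expansion can therefore
involve only the $[y]_l$ with $l\ge l(\eta)$, which completes the induction.

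We conclude by summing over the rearrangements of $\lambda$. The condition
$\mu\le\lambda$ holds because $\Theta_x$ is the inverse of $\Phi_x$, which is
triangular.
\end{proof}

\section{Bessel zeros and Toeplitz minors}\label{secfour}

\begin{proof}[\textbf{Proof of Theorem \ref{ththree}}]
We take $N=n$. The specialization $e_k\mapsto1/k!$ sends a symmetric function of
degree $n$ to its coefficient of $u_1\cdots u_n$, divided by $n!$. For $|\eta|=n$,
let $G(\eta)$ be the coefficient of $u_1\cdots u_n$ in $\Phi_x(u^\eta)$. Since
$\Phi_x$ commutes with permutations, $G(\eta)$ depends only on $\eta^+$. The vector
$\lambda$ has $n!/\prod_kn_k!$ rearrangements, hence
\[\varphi(m_\lambda)=\frac{G(\lambda)}{\prod_{k\ge0}n_k!}.\]

By Lemma \ref{lemtwo} (ii) we have $G(1,\ldots,1)=1/(x)_n$. Any other $\eta$ has
$\eta_i\ge2$ for $i=i(\eta)$. By Lemma \ref{lemtwo} (iv), the term
$u_i\Phi_x(u^{\eta-\epsilon_i})$ of \eqref{eqrecone} is then divisible by $u_i^2$.
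It does not contribute to $G(\eta)$, and we are left with
\[(x+r(\eta)-1)\,G(\eta)=\sum_{\zeta\in T(\eta)}G(\zeta).\]
Iterating this relation gives the formula.

Next we have $n!\,\varphi(m_\mu)=a_{\mu,1^n}(x)$, and $K_{\lambda\mu}=0$ unless
$\mu\le\lambda$. In that case $D_\mu$ divides $D_\lambda$. So the assertion on
$n!\,D_\lambda(x)\varphi(s_\lambda)$ follows from Theorem \ref{thone}. This
polynomial is nonzero because $K_{\lambda,1^n}>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thfour}}]
By the dual Jacobi--Trudi identity, the determinant is
\[\Phi_{x_1}\cdots\Phi_{x_p}\Psi_{y_1}\cdots\Psi_{y_q}\,(s_{\lambda'/\nu'}).\]
The skew Schur function $s_{\lambda'/\nu'}$ is a nonnegative integral combination of
the $m_\mu$ with $|\mu|=n$, and for these partitions $D_\mu$ divides $D_{(n)}$. We
apply Theorem \ref{thtwo} to each $\Psi_{y_k}$ and Theorem \ref{thone} to each
$\Phi_{x_k}$.
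\end{proof}

\noindent\textit{Remark: }A polynomial whose coefficients form a totally nonnegative
Toeplitz matrix has only real zeros~\cite[p.~412]{Ka}. So Theorem \ref{thfour}
implies Laguerre's theorem for polynomials with negative zeros, which we have not
used in the proofs.

\section{Extension to Jack polynomials}\label{secfive}

Let $\alpha$ be an indeterminate and $P_\lambda$ the monic Jack
polynomial~\cite[Section VI.10]{Ma}. Define two linear operators by
\begin{align*}
\Phi_x^{(\alpha)}P_\lambda&=P_\lambda\prod_{(i,j)\in\lambda}
\frac{1}{x+i-1-\alpha(j-1)},\\
\Psi_y^{(\alpha)}P_\lambda&=P_\lambda\prod_{(i,j)\in\lambda}
\big(y-i+1+\alpha(j-1)\big).
\end{align*}
For $\alpha=0$ we have $P_\lambda=e_{\lambda'}$, and we recover $\Phi_x$ and
$\Psi_y$. For a positive integer $y$, the eigenvalue of $\Psi_y^{(\alpha)}$ is the
principal specialization $J_\lambda(1^y)$ of the integral Jack polynomial.

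\begin{theo}\label{thfive}
(i) The coefficient of $m_\mu$ in $\Phi_x^{(\alpha)}(m_\lambda)$ is a finite sum of
products of factors $1/(x+r-1-\alpha(t-1))$, each product being taken over distinct
pairs $(t,r)$ with $1\le t\le d_r(\lambda)$.

(ii) The coefficient of $m_\mu$ in $\Psi_y^{(\alpha)}(m_\lambda)$ is a linear
combination of the $[y]_k$ with $k\ge l(\lambda)$, whose coefficients are polynomials
in $\alpha$ with nonnegative integer coefficients.
\end{theo}

\begin{proof}
Put $\delta_i=u_i\,\partial/\partial u_i$ and replace $Y_i$ by $Y_i-\alpha\delta_i$
throughout. Then $u_iY_i$ is the Dunkl operator \eqref{eqdunkl}. Lemma \ref{lemone}
holds with the same proof, except that the second relations of \eqref{equ} and
\eqref{eqX} acquire the terms $-\alpha u_i$ and $-\alpha X_i$ respectively. These two
terms correspond under $\Theta_x$. Hence parts (i), (ii) and (iv) of Lemma
\ref{lemtwo} remain true, and so do \eqref{eqPhi} and \eqref{eqPsi}.

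In Lemma \ref{lemthree} the coefficient $r-1$ becomes $r-1-\alpha(t-1)$, with
$t=t(\eta)$. Thus \eqref{eqpaths} holds with the factors $1/(x+r-1-\alpha(t-1))$,
and \eqref{eqrectwo} holds with the factor $y-r+1+\alpha(t-1)$. The arguments of
Section \ref{secthree} now prove (i) for $\Theta_x^{-1}$, and (ii) for
$(-1)^n\Theta_{-y}$ in degree $n$.

It remains to compute $\Theta_x^{-1}P_\lambda$. On a symmetric polynomial $Y_i$ acts
as $-\alpha\delta_i$. It follows that $\sum_iY_i^2$ acts on symmetric polynomials as
$\alpha H$, with
\[H=\alpha\sum_i\delta_i^2+\sum_{i<j}\frac{u_i+u_j}{u_i-u_j}\,(\delta_i-\delta_j).\]
The Jack polynomial $P_\lambda$ is an eigenfunction of $H$. Up to a scalar, it is the
only one with its eigenvalue in the span of the $m_\mu$ with
$\mu\le\lambda$~\cite[Section VI.4, Example 3]{Ma}. The operator $\Theta_x^{-1}$
commutes with $H$, and preserves this span by Lemma \ref{lemfour} (ii). Hence
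$\Theta_x^{-1}P_\lambda$ is a multiple of $P_\lambda$.

By the same lemma, the multiplier is the weight of the unique path from $\lambda$
without transfers. The pairs $(r,t)$ of this path are exactly the cells of $\lambda$.
Therefore $\Theta_x^{-1}=\Phi_x^{(\alpha)}$ on symmetric polynomials. Inverting and
substituting $x=-y$ gives $(-1)^n\Theta_{-y}=\Psi_y^{(\alpha)}$ in degree $n$.
\end{proof}

\section{Open problems}\label{secsix}

\subsection{Hadamard products}

Let $w=(w_1,w_2,\ldots)$ be a second alphabet. Sokal has conjectured that, for every
skew shape $\lambda/\nu$, the determinant
\[\det\big(e_{\lambda_i-\nu_j-i+j}(u)\,e_{\lambda_i-\nu_j-i+j}(w)\big)\]
has nonnegative coefficients in $u$ and $w$. Angarone, Kim, Oh and
Soskin~\cite{AKOS} proved this for ribbon-like shapes.

Theorem \ref{thfour} gives two cases with no restriction on the shape, whose size we
denote by $n$. With $p=1$, $x_1=1$ and $q=0$, it shows that the coefficient of
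$u^\mu w_1\cdots w_n$ is nonnegative for every $\mu$. With $q=1$ we have
$[y]_k/k!=e_k(1^y)$. Then it shows that, for every $\mu$ and $l$, the coefficients of
the monomials $u^\mu w^\beta$ with $\beta$ of support $\{1,\ldots,l\}$ have a
nonnegative sum.

By Theorems \ref{thone} and \ref{thtwo}, both statements remain true with $m_\lambda$
in place of a skew Schur function. This suggests a stronger conjecture, which we are
unable to prove.

\begin{conj}
The homomorphism $e_n\mapsto e_n(u)\,e_n(w)$ sends every $m_\lambda$ to a series with
nonnegative coefficients.
\end{conj}

Our method does not apply directly, since it requires $\gamma_{n+1}/\gamma_n$ or its
inverse to be a product of linear functions of $n$.

\subsection{Positive multipliers}

Let $\mathcal{P}$ be the set of real sequences $\gamma$ such that $M_\gamma$ has a
nonnegative matrix in the monomial basis. It is closed under termwise products and
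limits. It contains $c^n$ for $c\ge0$, $1/(x)_n$ for $x>0$, and $[y]_n$ for
$y\in\mathbb{N}$. It also contains $q^{n(n-1)/2}$ for $0<q<1$, which is the limit of
$(x^n/(x)_n)^k$ when $k\to\infty$ and $k/x\to-\log q$.

By the remark of Section \ref{secfour}, every element of $\mathcal{P}$ preserves the
reality of zeros of polynomials with negative zeros. By \eqref{eqpolar} the converse
is false. A description of $\mathcal{P}$ would be a coefficientwise counterpart of
the P\'olya--Schur classification of multiplier sequences.

\end{document}
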